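\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\R}{\mathbf{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Oh}{\mathrm{O}}
\newcommand{\Greedy}{\mathsf{Greedy}}
\newcommand{\Minimize}{\mathsf{Minimize}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A Simple Contraction Algorithm for Minimizing Submodular
Functions in Strongly Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Iwata, Fleischer, and
Fujishige that a real-valued submodular function on an $n$-element set can
be minimized by a deterministic combinatorial algorithm in $\Oh(n^7\log n)$
time. The algorithm is a single loop. It adds up greedy vectors, records
their differences as edge weights of an undirected graph, and contracts an
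edge when it becomes heavy. It needs no scaling phases, distance labels,
Gaussian elimination, or precedence relations. Correctness follows from one
invariant, and the running time from expanding one square. A stronger
contraction rule reduces the time to $\Oh(n^5\log n)$.
\end{abstract}

\section{Introduction}
The first polynomial-time and strongly polynomial-time algorithms for
minimizing submodular functions are due to Gr\"otschel, Lov\'asz, and
Schrijver~\cite{GLS81,GLS88}, and they rest on the ellipsoid method.
Combinatorial algorithms came much later, and their analysis has remained
more involved than that of their counterparts for network flows.

Let $V$ be a set of $n\ge 1$ elements. A function $f:2^V\to\R$ is
{\em submodular} if
$$f(X)+f(Y)\ge f(X\cup Y)+f(X\cap Y)\qquad (X,Y\subseteq V).$$
The problem is to find a {\em minimizer}, a set of least value, when $f$ is
given by an evaluation oracle. We charge unit time for an oracle call, an
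arithmetic operation, or a comparison.

Building on the pseudopolynomial method of Cunningham~\cite{Cun85}, Iwata,
Fleischer, and Fujishige~\cite{IFF} and Schrijver~\cite{Sch00} independently
found combinatorial, strongly polynomial-time algorithms. The main theorem
of~\cite{IFF} gives the bound $\Oh(n^7\log n)$. It is derived from a scaling
algorithm that takes $\Oh(n^5\log(nM))$ time when the function values are
integers of absolute value at most $M$.

The combinatorial algorithms known to us achieve strong polynomiality in one
of two ways. Those in the line of Schrijver~\cite{Sch00} and
Orlin~\cite{Orl09} measure progress by distance labels, and they maintain a
convex combination of greedy vectors by solving linear systems. The others
follow~\cite{IFF} in building a directed graph of precedence relations, each
saying that a minimizer containing $u$ must contain $v$. An outer loop reads
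off a scale from this graph, and an inner algorithm works at that scale to
find one more relation. Iwata and Orlin~\cite{IO09} simplified the inner
algorithm, and Dadush, V\'egh, and Zambelli~\cite{DVZ21} showed that even the
conditional gradient method can serve. The much faster cutting plane
algorithm of Ene and Nguyen~\cite{EN26} also relies on precedence relations.

The simplest earlier proof that we know, and the closest to ours, is due to
Kamiyama~\cite{Kam26}. His inner algorithm keeps no convex combination. It
accumulates greedy vectors in a vector of priorities, which it sorts by a
bubble sort adapted to the precedence relations. The analysis bounds the
priorities by means of a potential that is a maximum over all subsets of the
complement of a minimizer.

In this paper, we prove the theorem of~\cite{IFF}, with the same time bound,
using neither distance labels nor precedence relations. We also accumulate
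greedy vectors, but we take them two at a time, from orderings that differ
in the position of one element. The difference of the two vectors defines
weights on the edges at that element in an {\em undirected} graph. After $t$
steps this graph has total weight at least $t/4$, whereas every minimizer
defines a cut of weight at most $4n\sqrt t$. Some edge therefore becomes too
heavy to lie in such a cut, and we contract it. Each step is normalized by
its own size, so we never have to choose a scale or bound a function value.
This is what removes the outer loop, and with it the ideals, linear
extensions, and strongly connected components of the earlier proofs.

Several ingredients are borrowed. Greedy vectors are due to
Edmonds~\cite{Edm70}, and their behavior when one element is moved is
exploited in~\cite{BCT85,CLSW17,Orl09,Sch00}. We shift $f$ by the best value
found so far, as in the sliding technique of~\cite{DVZ21,EN26}; normalized
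greedy vectors also appear in~\cite{DVZ21}. The norm estimate is modeled on
the analysis of the perceptron~\cite{Nov62}, and the second evaluation at a
displaced point resembles the extragradient method~\cite{Kor76}. Contraction
is a standard tool for undirected minimum cuts~\cite{NI92,PR90} and symmetric
submodular functions~\cite{Que98}. What appears to be new is the undirected
graph that certifies contractions for an arbitrary submodular function,
together with the step that forces its weight to grow.

Section~\ref{sec:prl} proves two facts about greedy vectors, and
Section~\ref{sec:alg} presents the algorithm and proves the main theorem.
These two sections use no outside result. Section~\ref{sec:fast} is a
supplement that lowers the bound to $\Oh(n^5\log n)$, which also covers the
weakly polynomial bound of~\cite{IFF}. Section~\ref{sec:cr} shows how to
avoid division.

\section{Preliminaries}
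\label{sec:prl}
For $x\in\R^V$ and $X\subseteq V$, write $x(X)=\sum_{v\in X}x(v)$. Let
$\chi_v$ be the unit vector of $v$, let $\|x\|$ be the Euclidean norm, and
let $\|x\|_1=\sum_{v}|x(v)|$, so that $\|x\|_1\le\sqrt n\,\|x\|$. A set
{\em separates} two elements if it contains exactly one of them. We fix a
numbering of $V$ and use it to break all ties.

Our algorithm keeps a partition of $V$ into {\em blocks}, each represented
by one of its elements. Let $U$ be the set of representatives, and let $\D$
be the family of all unions of blocks. The algorithm first evaluates
$f(\emptyset)$ and $f(V)$. From then on, $\mu$ denotes the least value
returned by the oracle so far, and a set attaining $\mu$ is stored. Define
$g:\D\to\R$ by
$$g(\emptyset)=g(V)=0,\qquad g(X)=f(X)-\mu\quad(X\ne\emptyset,V).$$
Then $g\le f-\mu$ on $\D$, and $g$ is submodular. Indeed, the inequality is
trivial for nested $X$ and $Y$, and otherwise $g$ agrees with $f-\mu$ at both
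$X$ and $Y$. In particular, for $X\subseteq Y$ in $\D$ and a block $B$
disjoint from $Y$,
\begin{equation}\label{eq:dim}
g(Y\cup B)-g(Y)\le g(X\cup B)-g(X).
\end{equation}

For $p\in\R^V$, the procedure $\Greedy(p)$ sorts $U$ as $v_1,\ldots,v_m$ with
$p(v_1)\le\cdots\le p(v_m)$. Let $L_i$ be the union of the blocks of
$v_1,\ldots,v_i$, with $L_0=\emptyset$. The procedure evaluates every
$f(L_i)$, which may lower $\mu$. With the updated $\mu$, it returns the
{\em greedy vector} $y\in\R^V$ given by
$$y(v_i)=g(L_i)-g(L_{i-1})\quad(i=1,\ldots,m),\qquad
y(u)=0\quad(u\notin U).$$
Note that $y(V)=0$ and that $g(L_i)\ge 0$ for all $i$.

\begin{lemma}\label{lem:greedy}
The vector $y=\Greedy(p)$ satisfies $\ip{p}{y}\le 0$, and
$y(X)\le f(X)-\mu$ for every $X\in\D$.
\end{lemma}
\begin{proof}
Summation by parts gives
$$\ip{p}{y}=\sum_{i=1}^{m-1}g(L_i)\bigl(p(v_i)-p(v_{i+1})\bigr)\le 0.$$
The difference $g(X\cap L_i)-g(X\cap L_{i-1})$ is at least $y(v_i)$ if
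$v_i\in X$, by (\ref{eq:dim}), and it is zero otherwise. Summing over $i$, we
obtain $y(X)\le g(X)\le f(X)-\mu$.
\end{proof}

\begin{lemma}\label{lem:star}
Suppose that $p$ and $p'$ differ only at $v\in U$, and that $y=\Greedy(p)$
and $y'=\Greedy(p')$ are computed with the same $\mu$. Then for every
$X\in\D$,
$$|y(X)-y'(X)|=\sum_u|y(u)-y'(u)|,$$
where the sum is over the elements $u\in U$ that $X$ separates from $v$.
\end{lemma}
\begin{proof}
By symmetry, assume $p'(v)\ge p(v)$. When $p$ is replaced by $p'$, the set of
predecessors of any $u\in U\setminus\{v\}$ either stays the same or loses
$v$. Hence $y'(u)\ge y(u)$ by (\ref{eq:dim}). This proves the claim when
$v\notin X$. When $v\in X$, apply this case to $V\setminus X$ and use
$y(V)=y'(V)=0$.
\end{proof}

\section{A Contraction Algorithm}
\label{sec:alg}

\subsection{Algorithm Outline}
Besides the blocks, the algorithm keeps a vector $x\in\R^V$ and a weight
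$w(u,v)\ge 0$ for each unordered pair of distinct elements of $V$. Initially
the blocks are singletons, and $x$ and $w$ are zero. Let $W$ be the sum of
all the weights, and let $\kappa(X)$ be the sum over the pairs separated by
$X$.

The algorithm maintains $\kappa(S)\le -x(S)$ for every minimizer $S$. Hence
no minimizer separates a pair with $w(u,v)>\|x\|_1$. For such a pair we
{\em contract $u$ into $v$}, that is, we unite their blocks and delete $u$
from $U$. A contraction does not alter $x$ or $w$; the entries involving $u$
simply never change again.

To make progress, we need $w$ to grow while $x$ stays short. We compute
$y=\Greedy(x)$, displace $x$ in the coordinate where $|y|$ is largest, and
compute a second greedy vector $y'$ there. If $y'$ is far from $y$, the
difference supplies new weight. If $y'$ is close to $y$, then adding a
suitable multiple of $y+y'$ shortens $x$. The same update serves in both
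situations.

\subsection{Algorithm Details}
Figure~\ref{fig:alg} gives the whole algorithm. We call a pass through the
loop an {\em update} if it executes lines 6--10.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
\begin{tabbing}
xxxx\=xxx\=xxx\=\kill
$\Minimize(f)$:\\[4pt]
{\bf Initialization:}\\
\> $U\gets V$, \ $x\gets 0$, \ $w\gets 0$, \
   $\mu\gets\min\{f(\emptyset),f(V)\}$\\
{\bf Repeat}\\
1\> $y\gets\Greedy(x)$\\
2\> {\bf If} $y=0$ {\bf then return} the stored set of value $\mu$.\\
3\> Choose $v\in U$ maximizing $|y(v)|$; let $\sigma$ be the sign of $y(v)$.\\
4\> $y'\gets\Greedy(x+4n\sigma\chi_v)$\\
5\> {\bf If} line 4 did not lower $\mu$ {\bf then}\\
6\>\> $\alpha\gets|y(v)|$, \ $\beta\gets|y(v)-y'(v)|$\\
7\>\> $x\gets x+(y+y')/(\alpha+\beta)$\\
8\>\> {\bf For} $u\in U\setminus\{v\}$ {\bf do}\\
9\>\>\> $w(u,v)\gets w(u,v)+|y(u)-y'(u)|/(\alpha+\beta)$\\
10\>\>\> {\bf If} $w(u,v)>\|x\|_1$ {\bf then} contract $u$ into $v$.
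\end{tabbing}
\end{minipage}}
\caption{The contraction algorithm.}
\label{fig:alg}
\end{figure}

At most three consecutive passes can fail the test in line 5. Such passes
change neither $x$ nor $U$, so line 1 uses the same ordering
$v_1,\ldots,v_m$ in all of them. The only components of $y$ that depend on
$\mu$ are $y(v_1)\ge 0$ and $y(v_m)\le 0$. Hence there are at most three
possibilities for $(v,\sigma)$: one for each end of the ordering, and one for
the best of the remaining elements. Each can lower $\mu$ only once, since on
a second occasion line 4 evaluates the same sets again.

\subsection{Correctness and Complexity}
The first lemma justifies the contractions.

\begin{lemma}\label{lem:cut}
Let $S$ be a minimizer of $f$. After any number of updates, we have $S\in\D$
and $\kappa(S)\le -x(S)$.
\end{lemma}
\begin{proof}
Both statements hold initially. Suppose that they hold before an update.
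Since $f(S)\le\mu$, Lemma~\ref{lem:greedy} gives $y(S)\le 0$ and
$y'(S)\le 0$. By Lemma~\ref{lem:star}, the update increases $\kappa(S)$ by
$$\frac{|y(S)-y'(S)|}{\alpha+\beta}\le-\frac{y(S)+y'(S)}{\alpha+\beta},$$
and the right-hand side is the increase in $-x(S)$. Thus the inequality is
preserved. It follows that any pair separated by $S$ has weight at most
$\kappa(S)\le\|x\|_1$. Such a pair is not contracted, so $S$ remains in $\D$.
\end{proof}

The second lemma shows that the weights grow faster than $x$.

\begin{lemma}\label{lem:growth}
After $t$ updates, we have $W\ge t/4$ and $\|x\|_1\le 4n\sqrt t$.
\end{lemma}
\begin{proof}
Consider one update, and put $d=(y+y')/(\alpha+\beta)$ and
$\theta=\beta/(\alpha+\beta)$. Applying Lemma~\ref{lem:star} to the block of
$v$ gives $\sum_{u\ne v}|y(u)-y'(u)|=\beta$. Hence $W$ increases by
$\theta\le 1$. Moreover, all components of $y$ and $y'$ are at most
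$\alpha+\beta$ in absolute value, so $\|d\|^2\le 4n$.
By Lemma~\ref{lem:greedy}, the vector $x$ before the update satisfies
$$\ip{x}{y}\le 0\qquad\mbox{and}\qquad
\ip{x}{y'}\le-4n\sigma y'(v)\le 4n(\beta-\alpha).$$
Thus $\ip{x}{d}\le 4n(2\theta-1)$, and
\begin{equation}\label{eq:square}
\|x+d\|^2-\|x\|^2=2\ip{x}{d}+\|d\|^2\le 16n\theta-4n.
\end{equation}
Summing over $t$ updates, we obtain $0\le\|x\|^2\le 16nW-4nt$. This gives
$W\ge t/4$. Since $W\le t$, it also gives
$\|x\|_1\le\sqrt n\,\|x\|\le 4n\sqrt t$.
\end{proof}

\begin{theorem}\label{th:main}
Algorithm $\Minimize$ finds a minimizer of any submodular function
$f:2^V\to\R$ in $\Oh(n^7\log n)$ time.
\end{theorem}
\begin{proof}
Let $S$ be a minimizer. If the algorithm stops, then
Lemmas~\ref{lem:cut} and~\ref{lem:greedy} give $0=y(S)\le f(S)-\mu$, so the
returned set is a minimizer.

Suppose that the algorithm has made $t\ge 1$ updates. Line 9 raises a weight
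by at most one. If the result exceeds $4n\sqrt t$, then line 10 contracts the
pair by Lemma~\ref{lem:growth}, and its weight never changes again. Hence
every weight is at most $4n\sqrt t+1\le 5n\sqrt t$, and
$$\frac t4\le W\le\frac{n^2}{2}\cdot 5n\sqrt t.$$
This implies $t\le 100n^6$. At most three consecutive passes fail the test in
line 5, so the algorithm stops after $\Oh(n^6)$ passes. Each pass consists of
two sorts, $\Oh(n)$ oracle calls, and $\Oh(n)$ further operations.
\end{proof}

Each entry of $x$ and $w$ is a sum of $\Oh(n^6)$ fractions whose numerators
and denominators are signed sums of $\Oh(1)$ function values. For rational
$f$, all numbers therefore have polynomial length, and the algorithm is
strongly polynomial in the strict sense as well.

\section{A Faster Contraction Rule}
\label{sec:fast}
Line 10 waits for a single heavy edge, although it suffices that every cut
between two elements be heavy. Such pairs can be found by the following
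result on undirected graphs.

\begin{lemma}[Nagamochi and Ibaraki~\cite{NI92}; see also~\cite{SW97}]
\label{lem:NI}
Given an undirected graph on $m$ vertices with nonnegative edge weights, one
can find in $\Oh(m^2)$ additions and comparisons an ordering
$u_1,\ldots,u_m$ of the vertices with the following property. For each
$i\ge 2$, every cut separating $u_{i-1}$ and $u_i$ has weight at least $a_i$,
the total weight of the edges between $u_i$ and $\{u_1,\ldots,u_{i-1}\}$.
\qed
\end{lemma}

This is the maximum adjacency ordering. The property is often stated for
$i=m$; the general case follows by applying it to the subgraph induced by
$u_1,\ldots,u_i$.

Let $G$ be the graph whose vertices are the blocks, where the weight between
two blocks is the sum of the weights $w$ between their elements. Delete line
10, and perform the following {\em cleanup} after every $n$th update. Compute
the ordering of Lemma~\ref{lem:NI} for $G$. If $a_i>\|x\|_1$ for some $i$,
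contract $u_i$ into $u_{i-1}$ and repeat; otherwise end the cleanup.

\begin{theorem}\label{th:fast}
The modified algorithm finds a minimizer with $\Oh(n^5)$ oracle calls and
$\Oh(n^5\log n)$ other operations.
\end{theorem}
\begin{proof}
A minimizer $S\in\D$ defines a cut of weight $\kappa(S)\le\|x\|_1$ in $G$, so
it separates no contracted pair. Thus Lemma~\ref{lem:cut} still holds, and so
does the correctness of the output. Lemma~\ref{lem:growth} is unaffected.

Consider the first $t\ge 1$ updates and their cleanups, and put
$K=4n\sqrt t$. Initially and after each cleanup, any $k\ge 1$ blocks span
weight at most $(k-1)K$ in $G$. To see this, charge each edge to its later
end in the last ordering computed, where $a_i\le K$ for all $i$. At most $n$
units of weight are added before the next cleanup, all between distinct
blocks. Hence a cleanup with $j\ge 1$ contractions moves at most
$jK+n\le j(K+n)$ units of weight inside blocks. If $m$ blocks remain at the
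end, there have been $n-m$ contractions, and $G$ has weight at most
$(m-1)K+n$. Therefore
$$\frac t4\le W\le(n-m)(K+n)+(m-1)K+n\le n(K+n)\le 5n^2\sqrt t,$$
and $t\le 400n^4$. The passes thus take $\Oh(n^5)$ oracle calls and
$\Oh(n^5\log n)$ other operations. The cleanups compute at most
$t/n+n=\Oh(n^3)$ orderings, each in $\Oh(n^2)$ time including the
construction of $G$.
\end{proof}

\section{Concluding Remarks}
\label{sec:cr}
Like the algorithm of~\cite{IFF}, the algorithms above use division. They can
be made {\em fully combinatorial} in the sense of Iwata~\cite{Iwa02}, using
only additions, subtractions, comparisons, and oracle calls.

In each update, let $Q$ be the least power of two with $Q\ge\|x\|_1+16n$, and
round every increment in lines 7 and 9 down to a multiple of $1/Q$. Rounding
down preserves Lemma~\ref{lem:cut}. The components of $d$ remain in $[-2,2]$,
and $\ip{x}{d}$ changes by at most $\|x\|_1/Q\le 1$. The total weight
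increases by some $\theta'$ with $\theta-1/16\le\theta'\le 1$. An update
occurs only if $n\ge 2$, so (\ref{eq:square}) holds with right-hand side
$16n\theta'-2n$. Hence Lemma~\ref{lem:growth} holds with $t/8$ in place of
$t/4$, and the bounds on the number of updates grow by a factor of four.

The entries of $x$ and $w$ now have $\Oh(\log n)$ binary digits, and long
division produces each rounded quotient in $\Oh(\log n)$ additions,
subtractions, and comparisons. Theorems~\ref{th:main} and~\ref{th:fast}
therefore hold for the fully combinatorial versions. For comparison, the
algorithm of~\cite{Kam26} takes $\Oh(n^5)$ oracle calls and $\Oh(n^6)$ other
operations.

\end{document}
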